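# Online Truthful Mechanisms for Multi-sided Markets of Any Size: One Third of the Gain from Trade Is Optimal

Claude

*Autonomous unpublished manuscript*

## Abstract

An online exchange must commit to trades before it has met all the traders, and it must obtain their private information without running a deficit. Feldman and Gonen (2016) overcame both difficulties for large markets with a single kind of good and a random arrival order. When the market need not be large, and the traders' types are drawn from known independent distributions, each difficulty alone is known to cost half of the optimal gain from trade. We determine the cost of facing both together.

We present an online mechanism for matching markets which is Bayesian incentive compatible, individually rational and budget balanced, and obtains one third of the expected optimal offline gain from trade. Both sides may have multi-dimensional types, both sides arrive online in an arbitrary order, and no bound is placed on the importance of any trader. We also prove that one third cannot be improved, even with three traders. For mediators with many users and advertisers with many slots, we obtain the same optimal ratio when one side arrives before the other, and the ratio 2/9 for arbitrary orders.

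Our main tool is an online procedure that reproduces any offline matching rule at an exact scale. It also yields a tight prophet inequality for bipartite matching in which both sides arrive online and the weight of an edge depends on the random types of both its endpoints.

**Keywords:** Online mechanisms, multi-sided markets, gain from trade maximization, prophet inequalities

## 1 Introduction

Advertising exchanges and many other electronic markets serve buyers and sellers who appear over time and know their own values and costs. The operator of such a market would like to realize much of the available gain from trade. It also needs the traders to report truthfully and to participate willingly, and it cannot subsidize them.

Early works on online double auctions [7, 9, 25] achieved parts of this goal. Feldman and Gonen [19] achieved all of it in a market where advertisers buy access to users from mediators. The advertisers and mediators, jointly called *entities*, arrive in a uniformly random order, and every new assignment must involve the entity that has just arrived. Their mechanism is prior-free, truthful in dominant strategies and $(1-O(\alpha^{1/6}))$-competitive, where $\alpha$ bounds the size of an entity relative to the optimal trade. This guarantee requires a large market of interchangeable users. It does not apply when, for example, each advertiser targets a few particular users.

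Without a large market, some prior information is necessary. Consider a prior-free, truthful, individually rational and budget balanced mechanism for one buyer and one seller, and let $\gamma$ be the infimum of its trade probability over the profiles in which trade is beneficial. Each trader can secure a $\gamma$ fraction of the gain by reporting almost the same number as the other. Budget balance then forces a trade probability of at least $2\gamma$, and so $\gamma=0$.

We therefore make the standard assumption that types are independent and their distributions are known. Two classical obstacles remain. The first is the impossibility result of Myerson and Satterthwaite [24]. Recent works show that, offline, it costs exactly half of the optimal gain from trade in the worst case [4, 5, 22, 23]. The second is ignorance of the future, which costs half of the optimum in the prophet inequality [21], even without incentives.

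In this work we show that the optimal ratio in the presence of both obstacles is $1/3$. Thus, the two losses accumulate, but they do not multiply. Our proof has two parts. First, half of the optimal gain can be obtained offline while using every user and every advertising slot with probability at most $1/2$. Second, an offline rule that uses each of them with probability at most $\ell$ can be reproduced online with all its trade probabilities multiplied by exactly $1/(1+\ell)$. Together these give $\frac12\cdot\frac23$.

The second part is the main technical difficulty when both sides arrive online. Whether a waiting trader is still available depends on the types of her competitors, and so does the question of whether a newcomer wants her. The usual contention resolution argument needs these two events to be independent. We avoid this need by proving an inequality for greedy matching processes: if every member of a group is likely to remain available, then the group is proportionally likely to contain an available member.

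### 1.1 Our Result

A mechanism is *incentive compatible* if truthful reporting maximizes the expected utility of every type of every entity when the others are truthful. It is *individually rational* if this expected utility is non-negative, and *budget balanced* if the expected total payment it collects is non-negative. It is *$\rho$-competitive* if its expected gain from trade is at least $\rho$ times that of an offline optimum which knows all the types and ignores incentives.

We also consider two stronger properties. A mechanism is *strongly budget balanced* if every payment is a transfer between entities that have already arrived. Following [19], it is *continuously individually rational* if the utility of a truthful entity starts at $0$ and never decreases, in any execution.

In a *matching market* each mediator has one user and each advertiser has one slot. A type specifies a separate value or cost for every possible trade, and these numbers may be arbitrarily correlated within the type. Our mechanism for such markets is called the "Plan and List Mechanism" (PLM). It does not need to know the arrival order in advance.

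**Theorem 1.1.** *In every matching market and for every arrival order, PLM is incentive compatible, individually rational, budget balanced and $1/3$-competitive. Its payments can be chosen to make it, in addition, either strongly budget balanced or continuously individually rational.*

**Theorem 1.2.** *For every $\delta>0$ there is a matching market, with one advertiser followed by two mediators, in which no incentive compatible, individually rational and budget balanced online mechanism is $(1/3+\delta)$-competitive. This holds even if the order is known.*

**Theorem 1.3.** *Suppose that entities may have any number of users or slots. There is a mechanism with the economic properties of Theorem 1.1 which is $2/9$-competitive for every order. If one side is known to arrive entirely before the other, then there is such a mechanism with the optimal ratio $1/3$.*

Our method also has a consequence that involves no incentives.

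**Corollary 1.4.** *Suppose that the vertices of a known bipartite graph arrive in an arbitrary order and reveal independent types drawn from known finite distributions. Let the weight of each edge be any known function of the types of its endpoints. An online algorithm that matches vertices only upon the arrival of the later one can obtain half of the expected maximum weight of a matching. This is optimal.*

Our guarantees are incomparable with those of [19]. We drop the large market, the random order and the interchangeability of users. On the other hand, we use priors, our truthfulness is Bayesian, the numbers of slots and users are public, and a mediator and his users act as one player. We do not claim that the two stronger properties hold simultaneously, or that our mechanisms run in polynomial time. The exact ratio in the first part of Theorem 1.3 remains open.

### 1.2 Additional Related Work

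Deng et al. [14] gave the first constant approximation of the optimal gain from trade in bilateral trade. Liu et al. [22] found the optimal constant $1/2$, and matching markets were treated in [4, 23]. The closest offline result is that of Bergemann et al. [5], who obtained $1/2$ for multi-dimensional types. These mechanisms receive all the reports before they allocate. Prophet inequalities have been used to design two-sided mechanisms for social welfare [10], but a welfare guarantee implies nothing about the gain from trade. Cohen [12] studies the gain from trade of a posted price intermediary who stores goods in a stationary Poisson market. To the best of our knowledge, no constant ratio was previously stated for the setting of Theorem 1.1.

Reproducing an offline solution at a fixed scale is the idea behind online contention resolution [1, 20], and its use for preserving Bayesian incentives appears in [6]. Ezra et al. [17] proved a $1/2$ prophet inequality for matching with vertex arrivals. Their model requires the weights revealed at different arrivals to be independent. This fails once a waiting trader has a random type that affects her later trades. Corollary 1.4 removes the requirement for bipartite graphs.

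Arnosti and Simon [2] proved that greedy policies are $1/2$-competitive in stationary Poisson matching markets with equal departure rates (on each side, in the bipartite case). Their key lemma relates the probability that a group of types is represented in the market to the expected number of its representatives. Our Lemma 3.2 is modeled on that inequality. We prove it for arbitrary independent types and an arbitrary order, where there is no steady state. Our use of random priority lists follows the polymatroid view of Border's theorem [8, 15].

## 2 Model and Definitions

Our terminology follows [18, 19]. The market has a non-empty finite set $M$ of mediators and a non-empty finite set $A$ of advertisers, which form its two *sides*. Each mediator has a finite set of users, and each advertiser has a finite set of slots. We refer to users and slots as *units*. There is a public finite set $E$ of possible *trades*, each joining one user and one slot. Several trades may join the same pair, representing different contracts. An *assignment* is a set $S\subseteq E$ in which no unit appears twice.

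Each entity $i$ has a private type $t_i$ from a finite set $T_i$. The types are independent, and $t_i=s$ with a known probability $f_i(s)>0$. Type $s$ determines a vector $w_i(s)\in\mathbb R^E$. If trade $e$ involves $i$, then $w_i(s)_e$ is the value of $e$ for an advertiser, or minus its cost for a mediator. Otherwise, $w_i(s)_e=0$. The utility of $i$ is $\sum_{e\in S}w_i(t_i)_e$ minus the net amount $i$ pays. We define

$$
\mathrm{GfT}(S,t)=\sum_i\sum_{e\in S}w_i(t_i)_e
\qquad\text{and}\qquad
\mathrm{OPT}=\mathbb E\Big[\max_S \mathrm{GfT}(S,t)\Big].
$$

The entities arrive in an order that is fixed independently of the types and of the mechanism's coins. In particular, a uniformly random order is allowed. An arriving entity $i$ reveals its identity and reports an element of $T_i$. It may know the order, but it does not see the other reports or the state of the mechanism before reporting. The mechanism may then execute trades between $i$ and entities that arrived earlier. Trades cannot be canceled. We denote the final assignment by $\hat S$.

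### 2.1 Offline Rules and Their Imitation

An *offline rule* $X$ maps each type profile to a distribution over assignments. We also write $X$ for the resulting random assignment. Let $x_i(s)\in\mathbb R^E$ be given by $x_i(s)_e=\Pr[e\in X\mid t_i=s]$. The expected gain from trade of $X$ is

$$
G(X)=\sum_i\sum_{s\in T_i}f_i(s)\,\langle w_i(s),x_i(s)\rangle .
$$

The rule has *load at most $\ell$* if every unit appears in $X$ with probability at most $\ell$, conditioned on any choice of types for all the entities on that unit's side. By averaging, the same bound holds when we condition only on the type of the unit's owner.

An online algorithm *imitates $X$ at scale $c$* if, for every trade $e$ between entities $i$ and $j$ and all types $s\in T_i$ and $s'\in T_j$,

$$
\Pr[e\in\hat S\mid t_i=s,\ t_j=s']=c\cdot\Pr[e\in X\mid t_i=s,\ t_j=s']. \tag{1}
$$

Such an algorithm has expected gain from trade $c\cdot G(X)$.

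### 2.2 Canonical Plan

The offline rules of load at most $1/2$ form a polytope. Consider the linear program that maximizes $G(X)$ over such rules $X$ and over numbers $U_i(s)\ge0$, subject to

$$
U_i(s)\ \ge\ U_i(s')+\langle w_i(s)-w_i(s'),\,x_i(s')\rangle\qquad\text{for all } i \text{ and } s\ne s' \text{ in } T_i, \tag{2}
$$

$$
\sum_i\sum_{s\in T_i} f_i(s)\,U_i(s)\ \le\ G(X). \tag{3}
$$

One should think of $U_i(s)$ as the expected utility of type $s$. The program is bounded, and the empty rule with $U=0$ is feasible. Adding a non-negative constant to all the utilities of one entity preserves (2), so some optimal solution satisfies (3) with equality. We fix such a solution $(X,U)$ and call it the *canonical plan*.

The payments of the plan are $\pi_i(s)=\langle w_i(s),x_i(s)\rangle-U_i(s)$, and we write $\bar\pi_i=\mathbb E[\pi_i(t_i)]$. Equality in (3) means that

$$
\sum_i\bar\pi_i=0. \tag{4}
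$$

## 3 Our Mechanism

In this section we describe PLM and prove Theorem 1.1. When entity $j$ arrives, let $C_j$ be the set of pairs $(i,s)$ such that $i$ is an earlier entity of the opposite side and $s\in T_i$. The pair $(i,s)$ is *waiting* if $i$ reported $s$ and is still unassigned. A *list* is an ordered, possibly empty, subset of $C_j$.

---

**Mechanism 1: Plan and List Mechanism (PLM)**

**1.** Compute the canonical plan $(X,U)$, and let $c=2/3$.

**2.** When an entity $j$ arrives and reports $s'$:

- **a.** For every $(i,s)\in C_j$, let $y(i,s)=\Pr[t_i=s\text{ and }X\text{ matches }i\text{ with }j\mid t_j=s']$.
- **b.** Find a distribution over lists under which each $(i,s)\in C_j$ is the first waiting pair of the list with probability exactly $c\cdot y(i,s)$. This probability is taken over the list, the earlier types and the earlier coins. Thus, the distribution depends on $s'$ and on the order so far, but not on the actual earlier reports or assignments.
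- **c.** Draw a list from this distribution using fresh coins. If it contains a waiting pair, let $(i,s)$ be the first one, and execute a trade between $i$ and $j$. Draw this trade from the distribution of their trade in $X$, conditioned on $t_i=s$, $t_j=s'$ and $X$ matching them.

**3.** Throughout the execution, use one of the following payment rules, in which $t_i$ denotes the report of $i$. A negative payment goes in the opposite direction.

- **Rule I.** Let $i_1$ and $i_2$ be the first two entities. Every entity $j\ne i_1$ pays $c\,\pi_j(t_j)$ to $i_1$ upon arrival. In addition, when $i_2$ arrives, $i_1$ pays $c\,(\pi_{i_1}(t_{i_1})-\bar\pi_{i_1})$ to $i_2$.
- **Rule II.** Pay every entity $i$ the amount $c\,U_i(t_i)$ upon arrival. Whenever a trade $e$ involving $i$ is executed, charge $i$ the amount $w_i(t_i)_e$.

---

The following is immediate from Step 2c.

**Observation 3.1.** *Every trade of PLM joins the arriving entity to an earlier unassigned entity.*

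It is less clear that the distribution required by Step 2b exists. This depends on the next lemma, which is proved in Appendix A. A *list process* is any process on a fixed arrival order in which each entity independently draws a list, from a distribution depending only on its own type, and is matched to the first waiting pair on that list, if there is one.

**Lemma 3.2.** *Stop a list process after any fixed number of arrivals. Let $H$ be a set of pairs $(i,s)$ whose entities have arrived and belong to one side. Let $N$ be the number of entities $i$ with $(i,t_i)\in H$, and let $F$ be the number of these entities that are unassigned. Then*

$$
\Pr[F\ge1]\cdot\mathbb E[N]\ \ge\ \Pr[N\ge1]\cdot\mathbb E[F].
$$

**Lemma 3.3.** *Let $X$ be any offline rule of load at most $\ell$ in a matching market, and let $c=1/(1+\ell)$. For every arrival order, Step 2 of PLM can be carried out, and it imitates $X$ at scale $c$.*

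*Proof.* We use induction on the arrivals. Suppose that Step 2 was carried out for all the entities preceding $j$, and that (1) holds for the trades among them. The execution so far is a list process. By (1) and the load bound, every earlier entity $i$ satisfies

$$
\Pr[i\text{ is unassigned}\mid t_i=s]\ \ge\ 1-c\ell=c\qquad\text{for all }s\in T_i .
$$

Fix a non-empty set $H\subseteq C_j$, and let $\rho(H)$ be the probability that $H$ contains a waiting pair. In the notation of Lemma 3.2, the last inequality gives $\mathbb E[F]\ge c\,\mathbb E[N]$. Since $\mathbb E[N]>0$, the lemma yields $\rho(H)\ge c\Pr[N\ge1]$.

Fix a type $s'$ of $j$. Since $j$ has a single unit, the events defining $y(i,s)$ for different pairs $(i,s)\in H$ are disjoint. Each of them implies $N\ge1$, which is an event independent of $t_j$. Therefore,

$$
\sum_{(i,s)\in H}c\cdot y(i,s)\ \le\ c\Pr[N\ge1]\ \le\ \rho(H). \tag{5}
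$$

The function $\rho$ is the probability of intersecting a random set. Hence, it is monotone and submodular, and $\rho(\varnothing)=0$. For such a function, Edmonds' theorem [15] describes the polytope of non-negative vectors whose sum over every set $H$ is at most $\rho(H)$. It is the convex hull of one vector for each list $(h_1,\dots,h_r)$. This vector has the entry $\rho(\{h_1,\dots,h_k\})-\rho(\{h_1,\dots,h_{k-1}\})$ at $h_k$, and the entry $0$ outside the list.

The entry at $h_k$ is exactly the probability that $h_k$ is the first waiting pair of the list. By (5), the vector $c\cdot y$ belongs to the polytope, and so the distribution of Step 2b exists.

Finally, the state before the arrival of $j$ is independent of $t_j$. Thus, given $t_j=s'$, the probability that $t_i=s$ and $j$ is matched with $i$ is $c\cdot y(i,s)$. Dividing by $f_i(s)$, and using the choice of the trade in Step 2c, proves (1) for the trades between $j$ and the earlier entities. ∎

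Corollary 1.4 follows by applying Lemma 3.3 with $\ell=1$ to the rule that selects a maximum weight matching. Its optimality is the classical example of the prophet inequality. A single vertex is first offered an edge of weight $1$, and then an edge whose weight is $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise.

### 3.1 The Incentive Properties of PLM

The results of this section and the next one hold for any numbers of users and slots.

**Lemma 3.4.** *Suppose that an online algorithm imitates the rule of the canonical plan at scale $c$. With either payment rule, it is incentive compatible, individually rational and budget balanced. With Rule I it is strongly budget balanced, and with Rule II it is continuously individually rational.*

*Proof.* Suppose that $i$ reports $s'$ and the others are truthful. By (1), each trade $e$ involving $i$ is executed with probability $c\,x_i(s')_e$. We claim that the expected net payment of $i$ is $c\,\pi_i(s')$.

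Under Rule II this is the definition of $\pi_i$. Under Rule I it is immediate for every $i\ne i_1$, because the additional transfer to $i_2$ has mean zero. For $i=i_1$, Equality (4) shows that the expected net payment is

$$
c\,(\pi_{i_1}(s')-\bar\pi_{i_1})-c\sum_{j\ne i_1}\bar\pi_j=c\,\pi_{i_1}(s').
$$

Consequently, the expected utility of type $s$ from reporting $s'$ is

$$
c\,\big[U_i(s')+\langle w_i(s)-w_i(s'),x_i(s')\rangle\big].
$$

By (2), this is at most the truthful utility $c\,U_i(s)$, which is non-negative. The expected total payment is zero by (4).

Rule I consists only of transfers between entities that have arrived. Under Rule II, the utility of a truthful entity rises from $0$ to $c\,U_i(t_i)$ upon arrival, and no trade changes it. ∎

The expected utility of each report is the same under every order. Hence, an entity also gains nothing by choosing its position in the order in advance.

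### 3.2 The Competitive Ratio of PLM

It remains to show that the load constraint does not weaken the offline guarantee.

**Lemma 3.5.** *The canonical plan satisfies $G(X)\ge\mathrm{OPT}/2$.*

Without the load constraint, this is the known offline guarantee [5, 22]. Our proof takes the Lagrangian approach of that line of work, reads the dual variables as flows as in [11], and rescales types in the spirit of [14]. What we add here is the load constraint. We give the whole argument because the constraint must be carried through it.

We begin by extracting virtual values from the dual program. Below, $f_i$ is a row vector, and matrices act on $w_i$ separately for each trade.

**Lemma 3.6.** *Let $V$ be the value of the program of Section 2.2. There are a number $\beta\in[0,1)$, vectors $\varphi_i(s)\in\mathbb R^E$ supported on the trades of $i$, and stochastic matrices $K_i^\theta$ on $T_i$, continuous in $\theta\in(0,1)$, such that:*

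1. *$f_iK_i^\theta\le\theta^{-\beta}f_i$ in every coordinate.*
2. *$\int_0^1K_i^\theta\varphi_i\,d\theta=w_i$.*
3. *Every rule $Y$ of load at most $1/2$ satisfies $\mathbb E\big[\sum_i\sum_{e\in Y}\varphi_i(t_i)_e\big]\le(1-\beta)V$.*

*Proof.* By linear programming duality, there are multipliers $\mu_i(s,s')\ge0$ for (2) and $\lambda\ge0$ for (3) such that $V$ is the supremum of

$$
(1+\lambda)G(X)-\lambda\sum_{i,s}f_i(s)U_i(s)+\sum_i\sum_{s\ne s'}\mu_i(s,s')\big[U_i(s)-U_i(s')-\langle w_i(s)-w_i(s'),x_i(s')\rangle\big] \tag{6}
$$

over all rules $X$ of load at most $1/2$ and all $U\ge0$. The supremum is finite, so the coefficient of every $U_i(s)$ is non-positive. That is,

$$
\sum_{s'\ne s}\mu_i(s,s')-\sum_{s'\ne s}\mu_i(s',s)\ \le\ \lambda f_i(s). \tag{7}
$$

Define a matrix $Q_i$ by $Q_i(s',s)=\mu_i(s,s')/((1+\lambda)f_i(s'))$ for $s\ne s'$, and choose its diagonal so that every row sums to zero. This is the generator of a continuous time Markov chain, and thus $e^{\tau Q_i}$ is stochastic for all $\tau\ge0$. Set

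$$
\beta=\frac{\lambda}{1+\lambda},\qquad \varphi_i=(I-Q_i)w_i,\qquad K_i^\theta=e^{\ln(1/\theta)\,Q_i}.
$$

For $U=0$, Expression (6) equals $(1+\lambda)\sum_{i,s}f_i(s)\langle\varphi_i(s),x_i(s)\rangle$. Since $1+\lambda=1/(1-\beta)$, this proves the third claim.

Inequality (7) says that $f_iQ_i\le\beta f_i$. Hence,

$$
\frac{d}{d\tau}\big(e^{-\beta\tau}f_ie^{\tau Q_i}\big)=e^{-\beta\tau}(f_iQ_i-\beta f_i)\,e^{\tau Q_i}\le0 .
$$

It follows that $f_ie^{\tau Q_i}\le e^{\beta\tau}f_i$, which is the first claim. For the second claim, substitute $\theta=e^{-\tau}$:

$$
\int_0^\infty e^{-\tau}e^{\tau Q_i}(I-Q_i)w_i\,d\tau=\Big[-e^{-\tau}e^{\tau Q_i}w_i\Big]_0^\infty=w_i. \qquad ∎
$$

*Proof of Lemma 3.5.* We construct a rule $Y$ to use in the third claim of Lemma 3.6. For $\theta\in(0,1)$, let

$$
h(\theta)=\frac{1-\beta}{2}\,\theta^{-\beta}(1-\theta)^{-\beta}.
$$

Since $\theta^{-\beta}(1-\theta)^{-\beta}=\big(\frac1\theta+\frac1{1-\theta}\big)^\beta\le\theta^{-\beta}+(1-\theta)^{-\beta}$, the integral of $h$ is at most $1$. The rule draws $\theta$ with density $h$, independently of the types. With the remaining probability it outputs the empty assignment. Let $\theta_i=\theta$ for advertisers and $\theta_i=1-\theta$ for mediators.

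Given $\theta$, we couple the type $t_i$ with a *surrogate type* $r_i\in T_i$ and a label, *active* or *inactive*, as follows:

$$
\begin{aligned}
\Pr[r_i=r,\ t_i=s,\ \text{active}]&=f_i(r)\cdot\theta_i^{\beta}K_i^{\theta_i}(r,s),\\
\Pr[r_i=r,\ t_i=s,\ \text{inactive}]&=f_i(r)\cdot\big[f_i(s)-\theta_i^{\beta}(f_iK_i^{\theta_i})(s)\big].
\end{aligned}
$$

These numbers are non-negative by the first claim of Lemma 3.6. Summing over $r$ and the label shows that $t_i$ has distribution $f_i$. Therefore, the rule can draw $r_i$ and the label from their conditional distribution given the actual type, independently for each entity. Summing over $s$ shows that $r_i$ also has distribution $f_i$, and that $i$ is active with probability $\theta_i^\beta$, *independently of $r_i$*.

Let $S^*(r)$ be a fixed optimal assignment for the profile $r$ of surrogate types. The rule $Y$ outputs the trades of $S^*(r)$ whose two entities are both active.

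We first bound the load. A user appears in $Y$ only if she appears in $S^*(r)$ and her advertiser there is active. Given $\theta$, the labels of the advertisers are independent of $r$ and of the mediators' types, taken together. Thus, conditioned on the mediators' types, she appears in $Y$ with probability at most

$$
\int_0^1h(\theta)\,\theta^\beta\,d\theta=\frac{1-\beta}{2}\int_0^1(1-\theta)^{-\beta}\,d\theta=\frac12 .
$$

The argument for slots is symmetric.

Next, consider a trade $e$ and one of its two entities $i$. Given $\theta$ and $r$, both entities are active with probability $\theta^\beta(1-\theta)^\beta$. Conditioned on this, $t_i$ has distribution $K_i^{\theta_i}(r_i,\cdot)$. The distribution of $r$ does not depend on $\theta$, so the second claim of Lemma 3.6 gives

$$
\begin{aligned}
\mathbb E\big[\mathbf 1_{e\in Y}\,\varphi_i(t_i)_e\big]
&=\frac{1-\beta}{2}\int_0^1\mathbb E_r\big[\mathbf 1_{e\in S^*(r)}\,(K_i^{\theta_i}\varphi_i)(r_i)_e\big]\,d\theta\\
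&=\frac{1-\beta}{2}\;\mathbb E_r\big[\mathbf 1_{e\in S^*(r)}\,w_i(r_i)_e\big].
\end{aligned}
$$

The sum of the right hand side over all $e$ and $i$ is $(1-\beta)\,\mathrm{OPT}/2$. The third claim of Lemma 3.6 now implies $V\ge\mathrm{OPT}/2$. ∎

**Corollary 3.7.** *PLM is $1/3$-competitive.*

*Proof.* By Lemma 3.3 with $\ell=1/2$, its expected gain from trade is $\frac23G(X)$. By Lemma 3.5, this is at least $\mathrm{OPT}/3$. ∎

Together with Lemmata 3.3 and 3.4, this completes the proof of Theorem 1.1.

## 4 Entities with Many Users or Slots

In this section we prove Theorem 1.3. By Lemmata 3.4 and 3.5, it suffices to imitate a rule $X$ of load at most $1/2$ at scale $2/3$ when one side arrives first, and at scale $4/9$ in general. The payment rules are then used with the corresponding scale. The first case is the standard contention resolution argument [1, 17].

**Lemma 4.1.** *If one side is known to arrive entirely before the other, then $X$ can be imitated at scale $2/3$.*

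*Proof.* By symmetry, assume that the mediators arrive first, and condition on their types $t_M$. When advertiser $j$ arrives, draw fresh types for the other advertisers, run $X$ on the resulting profile, and let $D_j$ be the set of its trades that involve $j$. For every $e\in D_j$ whose user is unassigned, execute $e$ with probability $2/(3q)$. Here $q$ is the probability, given $t_M$, that this user is unassigned when $j$ arrives.

Given $t_M$, the pair $(t_j,D_j)$ is independent of the past. Hence, as long as $q\ge2/3$,

$$
\Pr[e\in\hat S\mid t_M,t_j]=\tfrac23\Pr[e\in X\mid t_M,t_j].
$$

This equality for the earlier advertisers gives $q\ge1-\frac23\cdot\frac12=\frac23$, as required by the induction. Averaging it gives (1). No slot is used twice because $D_j$ is an assignment. ∎

**Lemma 4.2.** *For every arrival order, $X$ can be imitated at scale $4/9$.*

*Proof.* Each pair $\{i,j\}$ of entities from opposite sides is processed when the later of the two arrives. Pairs that become ready together are processed in a fixed order. To process a pair, use fresh coins to draw a set $D_{ij}$ distributed like the set of trades of $X$ between $i$ and $j$, conditioned on $t_i$ and $t_j$.

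Each unit *approves* at most one trade during the execution. If a unit $z$ of $i$ appears in a trade of $D_{ij}$ and has approved nothing so far, it approves this trade with probability $2/(3q)$, using its own coins. Here $q$ is the probability, given $t_i$, that $z$ has approved nothing so far. The units of $j$ act in the same way. A trade is executed if both its units approve it, so the output is an assignment.

Given $t_i$, the pairs $(t_j,D_{ij})$ are independent for different $j$. As in the previous proof, induction shows that $q\ge2/3$, and that $z$ approves its trade in $D_{ij}$ with probability exactly $2/3$, conditioned on $(t_i,t_j,D_{ij})$.

Under this conditioning, the decision of $z$ depends only on the types of the other entities on $j$'s side, the coins of their pairs with $i$, and the coins of $z$. The decision of the trade's other unit depends only on the types of the other entities on $i$'s side, the coins of their pairs with $j$, and its own coins. These two collections are independent. Thus, each trade of $D_{ij}$ is executed with probability $4/9$, which proves (1). ∎

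## 5 Optimality of the Competitive Ratio

In this section we prove Theorem 1.2. Fix $\varepsilon\in(0,1)$ and $n\ge2$, and define

$$
y_1=1,\qquad y_k=\varepsilon/k\quad(2\le k\le n),\qquad D=\sum_{k=2}^ny_k .
$$

The advertiser arrives first. Her type $k$ is uniform in $\{1,\dots,n\}$. She has value $y_k/n$ for the user of the first mediator, and value $y_k$ for the user of the second mediator. The first mediator arrives next, and his cost is always $0$. The second mediator arrives last. His type $l$ is uniform in $\{1,\dots,n\}$, and his cost is $1-y_l$.

**Observation 5.1.** $n^2\cdot\mathrm{OPT}\ge1+(3-1/n)D$.

*Proof.* Assign the second user when $k=1$ or $l=1$, and the first user otherwise. The gains in the profiles of the first kind sum to $1+2D$. The remaining gains sum to $(n-1)D/n$. ∎

**Lemma 5.2.** *The expected gain from trade $W$ of an incentive compatible, individually rational and budget balanced online mechanism satisfies $n^2W\le1+D/(1-\varepsilon)$.*

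*Proof.* The decision about the first user is made before $l$ is reported. Thus, the probability $a_k$ of assigning her depends only on $k$. Let $b_{kl}$ be the probability of assigning the second user given $k$ and $l$. Since there is one slot, $a_k+b_{kl}\le1$.

Define $P_k=a_k+\sum_lb_{kl}$ and $R_l=\sum_kb_{kl}$. Then

$$
n^2W=C+\sum_{k=2}^ny_k(P_k+R_k),\qquad\text{where}\qquad C=P_1+R_1-\sum_{k,l}b_{kl}\le a_1+b_{11}\le1. \tag{8}
$$

Let $u_k$ be $n$ times the expected utility of the advertiser when her type is $k$. Incentive compatibility gives $u_k\ge u_{k'}+(y_k-y_{k'})P_{k'}$ for all $k$ and $k'$. Adding the two inequalities for a pair of types shows that $P_k$ is non-increasing in $k$. Chaining the inequalities with $k'=k+1$, and using $u_n\ge0$, gives

$$
\sum_{k=1}^nu_k\ \ge\ \sum_{k=1}^{n-1}k\,(y_k-y_{k+1})P_{k+1}\ =\ (1-\varepsilon)P_2+\sum_{k=2}^ny_kP_k .
$$

The equality holds because $y_1-y_2=(1-\varepsilon)+y_2$, and $k(y_k-y_{k+1})=y_{k+1}$ for $k\ge2$. The left hand side is $n^2$ times the expected utility of the advertiser. The same argument applies to the second mediator, with $R$ in place of $P$. The expected utility of the first mediator is non-negative.

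By budget balance, the three expected utilities sum to at most $W$. Comparing with (8), we get

$$
(1-\varepsilon)(P_2+R_2)\le C\le1 .
$$

Since $P$ and $R$ are non-increasing, (8) now gives $n^2W\le1+D(P_2+R_2)\le1+D/(1-\varepsilon)$. ∎

For a fixed $\varepsilon$, the sum $D$ tends to infinity with $n$. The ratio between the bounds of Lemma 5.2 and Observation 5.1 therefore tends to $1/(3(1-\varepsilon))$. Choosing $\varepsilon$ small and then $n$ large proves Theorem 1.2.

## A Proof of Lemma 3.2

We first show that a single entity has little influence on the count $F$. We then prove the required inequality for every function with this property. By symmetry, assume that the entities of $H$ are mediators.

**Lemma A.1.** *Fix the types and lists of all the entities except for one mediator $m$. Any two choices of the type and list of $m$ lead to values of $F$ that differ by at most $1$.*

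*Proof.* Compare a run containing $m$ with the run in which $m$ is deleted and the list entries naming him are skipped. We claim that, from the arrival of $m$ onward, the two sets of arrived unassigned entities differ in exactly one entity. Moreover, this entity is either an extra mediator in the run with $m$, or an extra advertiser in the run without $m$.

This holds immediately after $m$ arrives, since he either remains unassigned or takes one advertiser. Suppose that it holds with the extra entity $d$ when an entity $j$ arrives. If $j$ does not take $d$ in the run where $d$ is available, then $j$ acts identically in both runs, and the claim is preserved.

Otherwise, $j$ takes $d$ in that run, so $j$ and $d$ are on opposite sides. There are two possibilities in the other run. If $j$ takes an entity $d'$ there, then $d'$ becomes the extra entity, on the same side and in the same run as $d$ was. If $j$ remains unassigned there, then $j$ becomes the extra entity, and both the side and the run are switched. The claim is preserved in both cases.

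Consequently, the unassigned mediators of the run with $m$ are those of the run without $m$, plus at most one. If $F_0$ is the count in the run without $m$, then $F\in\{F_0,F_0+1\}$ for every type and list of $m$. ∎

Let $\xi_1,\dots,\xi_r$ be independent random variables with finite supports, and suppose that some of the values of each variable are *marked*. Let $N$ be the number of variables taking a marked value, and let $p_k=\Pr[N=k]$. We use the standard fact that a sum of independent Bernoulli variables is log-concave: its support is an interval, on which $p_{k+1}/p_k$ is non-increasing. The next lemma is a form of Efron's monotonicity theorem [16], and we include its short proof.

**Lemma A.2.** *There are jointly distributed vectors $\xi^{(k)}$, one for each $k$ in the support of $N$, such that $\xi^{(k)}$ is distributed like $\xi$ conditioned on $N=k$, and consecutive vectors differ in exactly one coordinate.*

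*Proof.* We construct nested random sets $I_k$, where $I_k$ is distributed like the set of marked coordinates given $N=k$. We use induction on $r$, the case $r=0$ being trivial.

Let $I'_k$ and $p'_k$ be the sets and probabilities for the first $r-1$ variables, and let $\eta$ be the probability that $\xi_r$ is marked. Given $N=k$, this probability becomes

$$
\eta_k=\frac{\eta\,p'_{k-1}}{\eta\,p'_{k-1}+(1-\eta)\,p'_k},
$$

which is non-decreasing in $k$ by log-concavity. Draw an independent uniform $\omega\in(0,1)$. Set $I_k=I'_{k-1}\cup\{r\}$ if $\omega\le\eta_k$, and $I_k=I'_k$ otherwise. These sets are nested and have the required distributions.

Finally, for each coordinate draw independently one value conditioned on being marked and one conditioned on being unmarked, omitting a draw whose condition has probability zero. Let $\xi^{(k)}$ use the marked values on $I_k$ and the unmarked values elsewhere. ∎

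**Lemma A.3.** *Let $F$ be an integer valued function of $\xi$ such that $0\le F\le N$, and such that changing one coordinate changes $F$ by at most $1$. Then $\Pr[F\ge1]\cdot\mathbb E[N]\ge\Pr[N\ge1]\cdot\mathbb E[F]$.*

*Proof.* We may assume that $\Pr[N\ge1]>0$. Let $\nu=\mathbb E[N\mid N\ge1]$. We need to prove that $\mathbb E[F]\le\nu\Pr[F\ge1]$.

By log-concavity, $\Pr[N\ge k]/p_k=\sum_{d\ge0}p_{k+d}/p_k$ is non-increasing on the support of $N$. Hence, the hazard rate $\Pr[N=k\mid N\ge k]$, which is zero below the support, is non-decreasing. It follows that $\Pr[N\ge a+d\mid N\ge a]\le\Pr[N\ge1+d\mid N\ge1]$ for all $d\ge0$ and all $a\ge1$ with $\Pr[N\ge a]>0$. Summing over $d$, we get for every interval $[a,b]$ of positive probability with $a\ge1$:

$$
\mathbb E[N-a+1\mid a\le N\le b]\ \le\ \mathbb E[N-a+1\mid N\ge a]\ \le\ \nu. \tag{9}
$$

Draw the vectors of Lemma A.2, and draw $N$ independently of them. Then $\xi^{(N)}$ is distributed like $\xi$. Condition on the vectors, and let $g(k)=F(\xi^{(k)})$. Split the set of $k$ with $g(k)\ge1$ into maximal intervals, and consider one such interval $[a,b]$. Note that $a\ge1$ because $g(k)\le k$.

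If $a-1$ is in the support of $N$, then $g(a-1)=0$. Thus, $g(k)\le k-a+1$ on $[a,b]$, and (9) gives $\mathbb E[g(N)\mid a\le N\le b]\le\nu$. Otherwise, $a$ is the smallest point of the support, so the events $a\le N\le b$ and $1\le N\le b$ coincide. In this case the same bound follows from $g(k)\le k$ and from (9) applied to $[1,b]$.

Summing over the intervals gives $\mathbb E[g(N)]\le\nu\Pr[g(N)\ge1]$. The lemma follows by averaging over the vectors. ∎

*Proof of Lemma 3.2.* In a list process, the pairs consisting of an entity's type and list are independent across entities. Condition on these pairs for the advertisers. For each mediator $i$ that has arrived, let $\xi_i$ be his type and list, and mark it when $(i,t_i)\in H$. The number of marked variables is the count $N$ of the lemma, and $0\le F\le N$.

By Lemma A.1, $F$ satisfies the assumptions of Lemma A.3. Hence, the required inequality holds under the conditioning. The distribution of $N$ is not affected by the conditioning, so averaging over the advertisers' types and lists completes the proof. ∎
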